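\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\repdim}{repdim}
\DeclareMathOperator{\gd}{gl.dim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\ann}{ann}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\tExt}{\widehat{\Ext}{}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
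\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\diamond$\medskip}

\title{{\sc On the representation dimension of abelian group algebras and
truncated polynomial algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The representation dimension of
$k[x_1,\dots,x_n]/(x_1^{a_1},\dots,x_n^{a_n})$ is known to lie between
$n+1$ and $2n$. Holm and Hu proved that it equals 3 if $n=2$ and $a_1=2$.
We extend their theorem to any number of variables. Over every field the
representation dimension is at most $2n-1$ if all exponents but one are at
most $n$, and it equals $2n-1$ for the exponents $(n,\dots,n,b)$ with
$b\ge n$. The generator-cogenerator is obtained from a silting object on a
weighted blow-up of a tensor product of Auslander algebras.
It follows that for every prime $p$ the group algebra of
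$C_p^{\,p-1}\times C_{p^m}$ in characteristic $p$ has representation
dimension $2p-1$. For arbitrary exponents we show that the representation
dimension falls short of $2n$ by an amount which grows like $\sum 1/a_i$.
\end{abstract}

\section{Introduction}

M.\,Auslander \cite{Auslander} attached to a finite-dimensional algebra $A$
its representation dimension $\repdim A$, the least global dimension of the
endomorphism ring of a generator-cogenerator. This number is finite, by
O.\,Iyama \cite{Iyama}, and can be arbitrarily large, by R.\,Rouquier
\cite{Rouquier}. There are by now several general methods for proving lower
bounds. For an upper bound one has to produce a module, and few ways of
doing so are known.

We consider the truncated polynomial algebras
$$A(a_1,\dots,a_n)=k[x_1,\dots,x_n]/(x_1^{a_1},\dots,x_n^{a_n}),
\qquad 2\le a_1\le\dots\le a_n,$$
over an arbitrary field $k$. Among them are the modular group algebras of
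all abelian $p$-groups. Their representation dimension is at least $n+1$.
This was proved for elementary abelian groups by Rouquier \cite{Rouquier}
($p=2$) and S.\,Oppermann \cite{Opp1}; for the general case see
\cite{Bergh} and \cite{BO2}. P.\,A.\,Bergh and Oppermann \cite{BO1} proved
the upper bound $2n$.

The published improvements of this upper bound that we know of all need an
exponent equal to 2. If all exponents are 2, the value is $n+1$
\cite{Auslander, Rouquier}. T.\,Holm and W.\,Hu \cite{HH} proved that
$\repdim A(2,b)=3$ for all $b$, which settles the groups
$C_2\times C_{2^m}$. By taking tensor products of these two cases, Bergh
and Oppermann \cite[Theorem 5.8]{BO2} obtained the bound $2n-h$ if exactly
$h\le n/2$ of the exponents are 2, and $2n-h+1$ if $h>n/2$.

Our main result shows that the theorem of Holm and Hu has a counterpart in
every rank, with arbitrarily large exponents. Throughout we write
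$$\sigma=\frac1{a_1}+\dots+\frac1{a_n}.$$

\begin{Theorem}\label{main}
Let $k$ be a field, $n\ge2$ and $A=A(a_1,\dots,a_n)$. Suppose that one of
the following conditions holds.
\begin{itemize}
\item[(a)] $a_{n-1}\le n$.
\item[(b)] $a_1\mid a_2\mid\dots\mid a_n$ and
$\sum_{i<n}1/a_i=1-1/a_{n-1}$.
\item[(c)] $\sum_{i<n}1/(a_i-1)>1$, and $a_n$ is sufficiently large in
terms of $a_1,\dots,a_{n-1}$.
\item[(d)] $\sum_{i<n}1/a_i\ge4$.
\end{itemize}
Then $\repdim A\le 2n-1$. If in addition $\sigma\le1$, then
$\repdim A=2n-1$.
\end{Theorem}

The theorem of Holm and Hu is the case $n=2$ of (a), and their result on
group algebras is the case $p=2$ of the first statement below.

\begin{Corollary}\label{groups}
Let $k$ be a field of characteristic $p$. For every $m\ge1$ the group
algebra $k(C_p^{\,p-1}\times C_{p^m})$ has representation dimension $2p-1$.
If $G=C_{a_1}\times\dots\times C_{a_n}$ is a $p$-group with $\sigma=1$,
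then $kG$ has representation dimension $2n-1$.
\end{Corollary}

We also obtain the order of magnitude of $2n-\repdim A$ for all truncated
polynomial algebras.

\begin{Corollary}\label{defect}
Let $n\ge2$ and $A=A(a_1,\dots,a_n)$. Then
$$\lfloor\sigma/5\rfloor\le 2n-\repdim A\le 4\sigma+1 .$$
If $a_1\mid\dots\mid a_n$, for instance if $A$ is the group algebra of an
abelian $p$-group, then
$$\lfloor\sigma\rfloor\le 2n-\repdim A\le 2\lceil\sigma\rceil-1 .$$
\end{Corollary}

In particular $\repdim kC_p^{\,n}\le 2n-\lfloor n/p\rfloor$ in
characteristic $p$. We do not obtain a formula valid for all exponents.
For example, our results do not decide whether $\repdim A(5,5,5)$ is 5
or 6.

The new part of this paper is the upper bound. We do not list the summands
of a generator-cogenerator, as is done in \cite{HH}, but derive its
existence from estimates for a Serre functor. The lower bound adapts
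methods of Oppermann \cite{Opp2}, of Bergh \cite{Bergh}, and of Bergh,
Iyengar, Krause and Oppermann \cite{BIKO}.

Section \ref{method} contains the two criteria which we use, one for each
bound. In Section \ref{proof} we construct the objects to which they are
applied, and prove the results stated above.


\section{Bounding representation dimensions}\label{method}

Modules are right modules, and $D$ denotes the (graded) dual over $k$.
Recall that
$$\repdim A=\inf\{\gd\End_A(M)\mid A\oplus DA\in\add M\},$$
where $M$ is finitely generated. Over a perfect field one has
$\repdim(A\otimes B)\le\repdim A+\repdim B$, by C.\,Xi \cite{Xi}.
Extending scalars from a perfect field, or along a purely transcendental
extension, preserves semisimplicity, and hence the global dimension of a
finite-dimensional algebra. So it suffices to prove upper bounds over the
prime field, where Xi's inequality is available. A single variable
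contributes 2 to it.

For a class $\cX$ of objects in a triangulated category, let
$\langle\cX\rangle$ be the smallest full subcategory which contains $\cX$
and is closed under extensions, direct summands and the shift $[1]$. The
thick subcategory generated by $\cX$ is $\thick\cX$. We write
$Y\equiv Z$ modulo a thick subcategory if $Y$ and $Z$ become isomorphic in
the Verdier quotient. The first lemma is a triangulated form of the
standardization of Dlab and Ringel \cite{DR}.

\begin{Lemma}\label{standard}
In a Hom-finite triangulated category, let $H_1,H_2,\dots$ be an
enumeration of the non-negative shifts of finitely many objects. Assume
that $\Hom(H_i,H_j[1])=0$ for $i\le j$, and put
$\cU=\langle H_1,H_2,\dots\rangle$. Then there is an object $T$ with
$H_1\in\add T$, $\langle T\rangle=\cU$ and $\Hom(T,\cU[1])=0$.
\end{Lemma}

\pf Fix $m$ and put $Z_m=H_m$. For $i=m-1,\dots,1$ choose a triangle
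$$H_i^{\,d}\to Z_i\to Z_{i+1}\to H_i^{\,d}[1]$$
whose last map is given by a basis of $\Hom(Z_{i+1},H_i[1])$. By descending
induction, $\Hom(Z_i,H_j[1])=0$ for all $j\ge i$. So $T_m=Z_1$ lies in
$\cU$ and satisfies $\Hom(T_m,\cU[1])=0$. Moreover
$H_m\in\langle T_m,H_1,\dots,H_{m-1}\rangle$. Take
$T=T_1\oplus\dots\oplus T_m$ with $m$ so large that
$\cU=\langle H_1,\dots,H_m\rangle$. \epf

Our method for upper bounds starts from the following data. Let $R$ be a dg
algebra such that a dg $R$-module is perfect if and only if its total
cohomology is finite-dimensional, and assume that $\cD=\per R$ has a Serre
functor $\nu$. Let $P\in\cD$ be an object with $\nu P\cong P$ whose dg
endomorphism algebra is quasi-isomorphic to $A$. Let
$\cG_0=\{P\},\cG_1,\dots,\cG_n$ be finite sets of objects, put
$\cD_r=\thick(\cG_0\cup\dots\cup\cG_r)$, and assume that $\cD_n=\cD$.
Finally let $q$ and $\varphi$ be real-valued functions on
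$\cG=\bigcup\cG_r$. For $r\ge1$ and $\rho\in\mathbb R$ put
$$\cV_r(\rho)=\bigl\langle\,\cD_{r-1}\cup
\{G[s]\mid G\in\cG_r,\ \varphi(G)+s\ge\rho\}\,\bigr\rangle .$$
This subcategory is closed under $\equiv$ modulo $\cD_{r-1}$. For an
integer $g\ge2$ we consider two properties.

\medskip
(*) For $G,G'\in\cG$ we have $\Hom(G,G'[j])=0$ if $j\ge2$, and also if
$j=1$ and $q(G)\ge q(G')$.

\medskip
(**) For $r\ge1$ and $G\in\cG_r$ we have $\nu G\in\cV_r(\varphi(G)+2)$ and
$\nu^{-1}G\in\cV_r(\varphi(G)-g)$.

\begin{Proposition}\label{upper}
If {\rm(*)} and {\rm(**)} hold, then $\repdim A\le g$.
\end{Proposition}

\pf We choose integers $C_1,\dots,C_n$ in turn. Let $\cH_r$ consist of the
$P[s]$ with $s\ge0$ and the $G[s]$ with $G\in\cG_i$, $1\le i\le r$ and
$\varphi(G)+s\ge C_i$. The conditions (**) for $\cG_r$ involve only
finitely many objects of $\cD_{r-1}$, and all sufficiently high shifts of
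these lie in $\langle\cH_{r-1}\rangle$. So we can choose $C_r$ so large
that each $H=G[s]\in\cH_r$ with $G\in\cG_r$ satisfies $s\ge1$ and
\begin{equation}\label{stable}
\nu H[-2]\in\langle\cH_r\rangle,\qquad
\nu^{-1}H[g]\in\langle\cH_r\rangle .
\end{equation}
Order the objects $G[s]$ of $\cH_n$ by increasing $s$, and for equal $s$ by
decreasing $q(G)$. The first one is $P$. By (*), Lemma \ref{standard}
applies. It gives $T$ with $P\in\add T$ and $\Hom(T,\cU[1])=0$, where
$\cU=\langle T\rangle=\langle\cH_n\rangle$.

Consider $\pi=\RHom(P,-)\colon\cD\to D^b(A)$ and put $M=\pi T$. The space
$$H^j(M)=\Hom(P,T[j])\cong D\Hom(T,P[-j])$$
vanishes for $j\ne0$, so $M$ is a module. It has $A$ as a summand, and $A$
is selfinjective because $\nu P\cong P$. So $M$ is a generator-cogenerator.

Call $Z\in\cD$ good if $\Hom(Z,T[j])\to\Hom(\pi Z,M[j])$ is bijective for
$j\le0$ and injective for $j=1$. Good objects are closed under $[1]$,
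summands and, by the five lemma, extensions. The object $P$ is good. If $H$
is as in (\ref{stable}), then $\Hom(T,\nu H[i])=0$ for $i\ge-1$. By Serre
duality $\Hom(H,T[j])=0$ for $j\le1$. Also
$H^i(\pi H)\cong\Hom(P,\nu H[i])=0$ for $i\ge-1$, whence
$\Hom(\pi H,M[j])=0$ for $j\le1$. So $H$ is good. Therefore every object of
$\cU$ is good, and in particular $T$ is.

This shows that $T$ is a tilting object with endomorphism ring
$\Gamma=\End_A(M)$. The resulting equivalence $D(R)\simeq D(\Gamma)$
\cite{Keller} preserves perfect objects, and hence also objects with
finite-dimensional cohomology. So $\gd\Gamma$ is finite, and it is
therefore the largest $j$ for which
$$\Ext^j_\Gamma(D\Gamma,\Gamma)\cong\Hom(T,\nu^{-1}T[j])$$
is non-zero. By (\ref{stable}) we have $\nu^{-1}T[g]\in\cU$. Hence
$\gd\Gamma\le g$. \epf

The last step is the usual description of global dimension by means of the
Serre functor: $T$ is a $g$-silting object, see \cite{Tomonaga}.

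We turn to lower bounds. Let $B$ be a truncated polynomial algebra in $n$
variables over a field $K$. The periodicity classes $t_i\in HH^2(B)$ of the
$n$ tensor factors give a central action of $S=K[t_1,\dots,t_n]$ on the
stable module category. All $\Ext^*_B(Y,Z)$ are finitely generated over
$S$ \cite{Gulliksen}; see also \cite[Section 5]{BO2}. Fix a generator $M$.
We call a stable morphism $f$ a {\em ghost} if $\sHom(M,f[j])=0$ for
$j\gg0$.

\begin{Lemma}\label{lower}
Let $d,e\ge1$, and let $f\colon Y\to Z$ be a composite of $d$ ghosts such
that $S/\ann f$ has Krull dimension at least $e$. Then
$\gd\End_B(M)\ge d+e+1$.
\end{Lemma}

\pf First let $e=1$. After a shift we may assume that the $d$ ghosts are
killed by $\sHom(M[j],-)$ for $0\le j<d$. If the global dimension is at
most $d+1$, then $Y$ has a resolution of length $d-1$ by modules
$M_j\in\add M$. So $Y$ is an iterated extension of the $d$ objects
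$M_j[j]$. Each ghost removes one of these layers, so $f=0$, a
contradiction.

Now let $e\ge2$. By prime avoidance there is a homogeneous $\zeta\in S$ of
positive degree which acts injectively on $\sHom(M,Y[j])$ for $j\gg0$.
Choose a homogeneous prime $\fp\supseteq\ann f+(\zeta)$ with
$\dim S/\fp\ge e-1$, and put $N=\bigoplus_{j\ge0}\sHom(Y,Z[j])$. By Krull's
intersection theorem, $f\notin\zeta^mN_\fp$ for some $m$. Complete
$\zeta^m$ to a triangle
$$Y'\stackrel{f'}{\longrightarrow}Y\stackrel{\zeta^m}{\longrightarrow}
Y[m\deg\zeta]\longrightarrow Y'[1].$$
Then $f'$ is a ghost. Suppose that a homogeneous $t\notin\fp$ annihilates
$ff'$. As $\dim S/\fp\ge1$, we may assume that $\deg t\ge m\deg\zeta$. Then
$tf\in\zeta^mN$, contrary to the choice of $m$. So $\ann(ff')\subseteq\fp$,
and induction on $e$ applies to $ff'$. \epf


\section{Proof of the main theorem}\label{proof}

We first set up some notation. Put $b=a_n$ and
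$$\kappa=\frac2b,\qquad \eta_i=\frac1{a_i-1}\quad(i<n),\qquad
\eta_n=\kappa .$$
The construction depends on integers $v_1\ge\dots\ge v_n=1$, which will be
chosen at the end. Put
$$\ell=v_1+\dots+v_{n-1},\qquad c_i=\kappa v_i-\eta_i ,$$
so that $c_n=0$. For $\lambda\in\mathbb Z^n$ we call
$v(\lambda)=\sum v_i\lambda_i$ the weight of $\lambda$, and we put
$c(\lambda)=\sum c_i\lambda_i$. The unit vectors are $e_i$, and
$e_J=\sum_{i\in J}e_i$, $\one=(1,\dots,1)$. Let $U=k[u_1,\dots,u_n]$ with
its $\mathbb Z^n$-grading, and let $\fa_\theta\subseteq U$ be the ideal
spanned by the monomials of weight at least $\theta$. We shall need two
conditions on the weights.

\medskip
(W1) For $i<n$ we have $0\le c_i\le1$ and $a_iv_i\ge\min(b,\ell)$.

\medskip
(W2) If $0\le\theta\le\ell$ and $u^\mu$ is a minimal generator of
$\fa_\theta$, then $c(\mu)\le\kappa\ell-1$.

\medskip
The dg algebras below carry an additional grading by $\mathbb Z$ or
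$\mathbb Z^n$. For such an algebra $R$ we write $D(R)$ for the derived
category of graded dg modules, $Z(\lambda)$ for the twist with
$Z(\lambda)_\mu=Z_{\lambda+\mu}$, and $\per R$ for the thick subcategory
generated by all $R(\lambda)$. If $\per R=\thick R$, then $Z\mapsto Z_0$ is
an equivalence $D(R)\simeq D(R_0)$ \cite{Keller}.

\medskip\noindent
{\bf One variable.} Let $B=k[x]/(x^a)$ with $x$ in degree 1. Let
$V_q=B/(x^q)$, generated in degree 0, and $V=V_1\oplus\dots\oplus V_a$.
For a finitely generated graded $B$-module $X$, let $C(X)$ be the complex
spanned by the homogeneous maps from the minimal free resolution of $V$ to
that of $X$. Call such a map bounded if it has only finitely many non-zero
components. The quotient of $C(X)$ by the bounded maps computes the Tate
cohomology $\tExt^*_B(V,X)$; this is Vogel's description, see
\cite{Goichot}. Define
$$\wt X=\bigoplus_{\lambda\in\mathbb Z}\wt X_\lambda\,u^\lambda
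\subseteq C(X)[u,u^{-1}],$$
where $\wt X_\lambda$ is spanned by the bounded maps and the maps of
internal degree at least $-\lambda$. Then $E=\wt V$ is a graded dg algebra
over $k[u]$, and it is torsion-free, hence flat. Each $\wt X$ is a graded
dg $E$-module. Short exact sequences of graded $B$-modules give triangles
in $D(E)$, and raising the degrees of $X$ by one turns $\wt X$ into
$\wt X(1)$. On $\wt B$ the element $u$ acts invertibly, so
$\wt B(1)\cong\wt B$.

\begin{Lemma}\label{onevar}
\begin{itemize}
\item[(i)] $E_0$ is quasi-isomorphic to the Auslander algebra $\End_B(V)$,
and $(E/uE)_0$ to the algebra of triangular matrices of size $a-1$.
\item[(ii)] $\Hom(\wt V_q,\wt V_{q'}(\lambda)[j])=0$ for $j\ge1$, provided
that $\lambda\le0$ or $a\in\{q,q'\}$. Moreover
$\Hom(\wt k,\wt k(\lambda)[j])=0$ for $j\ge2$ and $\lambda<a$.
\item[(iii)] There are triangles
$\wt V_{q-1}\to\wt V_q(-1)\to\wt k(-1)\to\wt V_{q-1}[1]$, where $V_0=0$.
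Modulo $\thick\wt B$ we have $\wt k(-1)\equiv\wt V_{a-1}[1]$ and
$\wt V_q(a)\equiv\wt V_q[-2]$.
\item[(iv)] $\per E=\thick E$. Its Serre functor satisfies
$\nu\wt B\cong\wt B$, and $\nu\wt V_q\equiv\wt V_q[2]$ modulo
$\thick\wt B$.
\end{itemize}
\end{Lemma}

\pf For $q<a$, the terms $2i$ and $2i+1$ of the complete resolution of
$V_q$ are generated in degrees $ia$ and $ia+q$. Hence $\tExt^{2i}(V,V)$
lies in the internal degrees $-ia,\dots,-ia+a-2$, and $\tExt^{2i+1}(V,V)$
in the degrees $-ia-a+1,\dots,-ia-1$. So the internal degrees of $\tExt^j$
are negative for $j>0$, non-negative for $j=0$, and positive for $j<0$.
Those of $\Ext^j(k,k)$ are at most $-a$ for $j\ge2$. Now (ii) and the first
part of (i) follow from the long exact sequence
$$\cdots\to H^j(E_\lambda)\to\Ext^j(V,V)\to\tExt^j(V,V)_{<-\lambda}
\to H^{j+1}(E_\lambda)\to\cdots,$$
which respects the decomposition of $V$. The cohomology of $(E/uE)_0$ is
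$\tExt^*(V,V)_0$. It has as a basis the projections $V_q\to V_{q'}$ with
$a>q\ge q'$, which completes (i).

Part (iii) comes from the exact sequences $0\to xV_q\to V_q\to k\to0$ and
from the first two terms of the free resolution of $V_q$. It shows that
$\thick E$ is stable under the twists $(-1)$ and $(a)$, hence under all
twists. So $\per E\simeq D^b(\End_B(V))$, and (iv) follows from the exact
sequence
$$0\to\Hom(V,V_q)\to\Hom(V,B)\stackrel{x^q}{\longrightarrow}\Hom(V,B)
\to D\Hom(V_q,V)\to0$$
of modules over $\End_B(V)$. \epf

\noindent
{\bf The blow-up.} Consider the graded $U$-algebra of matrices
$$\Omega=(\fa_{\theta-\theta'})_{0\le\theta,\theta'\le\ell}.$$
It is an algebraic model of the weighted blow-up of the origin in affine
$n$-space. Blow-ups and matrix algebras of this kind are the building
blocks of the categorical resolutions in \cite{KL} and \cite{KK}. For
$\theta\in\mathbb Z$, let $O_\theta$ be the row
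$(\fa_{\theta-\theta'})_{0\le\theta'\le\ell}$. Then $O_0,\dots,O_\ell$ are
the indecomposable graded projective $\Omega$-modules up to twist, and
$O_\theta=O_0$ for $\theta<0$. Let $k_\theta$ be the one-dimensional graded
top of $O_\theta$, for $0\le\theta\le\ell$. For $F\in\per\Omega$ put
$$\nu F=\RHom_U(\RHom_\Omega(F,\Omega),U),$$
where homomorphisms of all multidegrees are taken.

\begin{Lemma}\label{blowup}
Let $0\le\theta\le\ell$.
\begin{itemize}
\item[(i)] There are exact sequences
$0\to K_{\theta+1}\to K_\theta\to k_\theta\to0$, where $K_{\ell+1}=0$ and
$K_\theta$ has a projective resolution with $j$-th term
$\bigoplus_{|J|=j}O_{\theta-v(e_J)}(-e_J)$.
\item[(ii)] $O_{\theta+\ell}$ has a finite projective resolution whose
$j$-th term is a sum of modules $O_{\theta+\ell-v(\lambda)}(-\lambda)$.
Here $\lambda=\mu+e_J$, where $u^\mu$ is a minimal generator of
$\fa_\theta$ and $|J|=j$, and $0\le\theta+\ell-v(\lambda)\le\ell$.
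\item[(iii)] $\nu O_{\theta+\ell}\cong O_\theta$.
\item[(iv)] $\nu O_\theta$ is an iterated extension of $O_0$ and of objects
$k_{\theta'}(\one+\alpha)[1-n]$ with $\alpha\ge0$ and
$v(\alpha)<\theta'-\theta$.
\end{itemize}
\end{Lemma}

\pf For a graded $U$-module $N$ and $t\in\mathbb Z$, let $N\{t\}$ be the
row whose entry $\theta'$ is the part of $N$ of weight at least
$t-\theta'$. This is an exact functor to $\Omega$-modules, and
$U(-\lambda)\{t\}=O_{t-v(\lambda)}(-\lambda)$.

(i) Put $K_\theta=k\{\theta\}$ and use the Koszul resolution of $k$.

(ii) Since $v_1\ge\dots\ge v_n$, the monomial ideal $\fa_\theta$ is stable.
By Eliahou and Kervaire \cite{EK}, its minimal free resolution has $j$-th
term $\bigoplus U(-\mu-e_J)$. Here $u^\mu$ runs over the minimal
generators, and $J$ over the $j$-element subsets of $\{1,\dots,m-1\}$,
where $m$ is the largest index with $\mu_m>0$. (For $\theta=0$ there is
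only the term $U$.) By minimality $v(\mu)\le\theta-1+v_m$, so
$\theta\le v(\mu+e_J)\le\theta+\ell$. Now apply the functor
$\{\theta+\ell\}$.

(iii) The last column of $\Omega$ has all entries equal to $U$, so
$\nu O_\ell=O_0$. Let $\theta>0$, put $N=O_\ell/O_{\theta+\ell}$, and let
$L$ be the minimal free resolution of $U/\fa_\theta$. Appending $O_\ell$ to
the resolution in (ii) gives a resolution of $N$. For $0\le t\le\ell$ we
have $\Hom_\Omega(O_t,O_{\theta'})=\fa_{\theta'-t}$. Hence
$\RHom_\Omega(N,O_{\theta'})$ is the subcomplex of $\Hom_U(L,U)$ of weight
at least $\theta'-\theta-\ell$. The only cohomology of $\Hom_U(L,U)$ is
$D(U/\fa_\theta)(\one)$, in degree $n$. As $v(\one)=\ell+1$, the cohomology
of the subcomplex is the submodule $D(U/\fa_{\theta-\theta'})(\one)$.
Dualizing over $U$, we see that the entry $\theta'$ of the map
$O_0=\nu O_\ell\to\nu N$ is the canonical surjection
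$U\to U/\fa_\theta\to U/\fa_{\theta-\theta'}$. So its fibre
$\nu O_{\theta+\ell}$ is the submodule $O_\theta$ of $O_0$.

(iv) The column $\theta$ of $\Omega$ is contained in the last column. The
quotient has entries $U/\fa_{\theta'-\theta}$, and so has finite length.
Apply $\RHom_U(-,U)$ to a composition series, and use
$\RHom_U(k(-\alpha),U)=k(\one+\alpha)[-n]$. \epf

\noindent
{\bf The category $\cD$.} Let $E^{(i)}$ be the dg algebra over $k[u_i]$
attached to $B_i=k[x_i]/(x_i^{a_i})$. From now on we put
$$E=E^{(1)}\otimes_k\dots\otimes_kE^{(n)},\qquad
\Lambda=E\otimes_U\Omega,\qquad\cD=\per\Lambda .$$
The algebra $E$ is flat over $U$. For $Y\in D(E)$ and $F\in D(\Omega)$ we
write $Y\boxtimes F$ for the object $Y\otimes^{\mathbf L}_UF$ of
$D(\Lambda)$. Note that $Y(\lambda)\boxtimes F=Y\boxtimes F(\lambda)$. By
Lemma \ref{onevar}(iv) we have $\cD=\thick\Lambda\simeq\per\Lambda_0$.

For $Y,Y'\in\per E$ and $0\le\theta,\theta'\le\ell$, the morphisms from
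$Y\boxtimes O_\theta$ to the shifts of $Y'\boxtimes O_{\theta'}$ are
computed by the complex
\begin{equation}\label{homs}
\Bigl(\bigoplus_{\lambda}\RHom(Y,Y'(\lambda))
\otimes_U^{\mathbf L}\fa_{\theta'-\theta}\Bigr)_0 .
\end{equation}
Resolving $\fa_{\theta'-\theta}$, we see that (\ref{homs}) is a finite
iterated extension of complexes $\RHom(Y,Y'(-\lambda))[j]$ with
$\lambda\ge0$ and $j\ge0$.

\begin{Lemma}\label{category}
An object $Z\in D(\Lambda)$ is perfect if and only if $H^*(Z_0)$ is
finite-dimensional. The category $\cD$ has a Serre functor, and
$\nu(Y\boxtimes F)\cong\nu Y\boxtimes\nu F$ for $Y\in\per E$ and
$F\in\per\Omega$.
\end{Lemma}

\pf By (\ref{homs}), $H^*(\Lambda_0)$ is finite-dimensional, which gives
one implication. For the converse, note that the corresponding statement
holds for $E$ and for $\bar E=E\otimes_Uk$. Indeed, by Lemma
\ref{onevar}(i), $E_0$ and $\bar E_0$ are quasi-isomorphic to
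finite-dimensional algebras of finite global dimension.

Let $H^*(Z_0)$ be finite-dimensional. Then so is each $H^*(Z_\lambda)$,
because $\Lambda(-\lambda)\in\thick\Lambda$. Let $\varepsilon\in\Omega$ be
the diagonal idempotent with $\varepsilon\Omega=O_0$. Multiplication
$\Omega\varepsilon\otimes_U\varepsilon\Omega\to\Omega$ is injective. Its
cokernel has entries $\fa_{\theta-\theta'}/\fa_\theta$, so it has a finite
filtration by one-dimensional graded bimodules $N$. Therefore $Z$ is an
iterated extension of $Z\varepsilon\boxtimes O_0$, which is perfect, and of
the objects
$$Z'=Z\otimes^{\mathbf L}_\Lambda(E\otimes_UN).$$
By Lemma \ref{blowup}(i) and $\Omega\cong\Omega^{\rm op}$, the module $N$
is perfect on either side. Perfectness on the left shows that $Z'$ is the
restriction of a dg $\bar E$-module with finite-dimensional cohomology in
each multidegree. Such a module is perfect over $\bar E$. The restriction
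of $\bar E$ to $\Lambda$ is the perfect module $E\boxtimes k_\theta$, for
some $\theta$. So $Z'$ is perfect, and hence so is $Z$.

It follows that the Nakayama functor $\nu=D\RHom_\Lambda(-,\Lambda)$
preserves $\cD$. It is a right Serre functor, hence fully faithful. Write
$Y^\vee=\RHom_E(Y,E)$ and $F^\vee=\RHom_\Omega(F,\Omega)$, again with
homomorphisms of all multidegrees. As $F^\vee$ is perfect over $U$, we get
$$\nu(Y\boxtimes F)=D(Y^\vee\otimes_U^{\mathbf L}F^\vee)
\cong\RHom_U(F^\vee,DY^\vee)\cong\nu Y\boxtimes\nu F .$$
By Lemma \ref{blowup}(iii) the image of $\nu$ contains the generators
$E\boxtimes O_\theta$. So $\nu$ is an equivalence. \epf

\noindent
{\bf The generators.} We use the objects
$X=X_1\otimes\dots\otimes X_n$ of $\per E$ whose factors are taken from the
following table.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
Index & Factor $X_i$ & $\varphi(X_i)$\\ \hline
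any $i$ & $\wt B_i$ & not needed\\ \hline
$i<n$ & $\wt V_q$, \ $1\le q\le a_i-1$ & $-q\eta_i$\\ \hline
$i=n$ & $\wt k(q)$, \ $0\le q\le b-1$ & $-q\eta_n$\\ \hline
\end{tabular}
\end{center}

Let $\cX_r$ be the set of those $X$ with exactly $r$ factors different from
$\wt B_i$. For $X\in\cX_n$ put $\varphi(X)=\sum\varphi(X_i)$. Define
\begin{align*}
\cG_r&=\{X\boxtimes O_\ell\mid X\in\cX_r\}\quad(r<n),
&\varphi(X\boxtimes O_\ell)&=0,\\
\cG_n&=\{X\boxtimes O_\theta\mid X\in\cX_n,\ 0\le\theta\le\ell\},
&\varphi(X\boxtimes O_\theta)&=\varphi(X)+\kappa\theta .
\end{align*}
Put $q(X\boxtimes O_\theta)=q$ if $X_n=\wt k(q)$, and
$q(X\boxtimes O_\theta)=0$ if $X_n=\wt B_n$.

\begin{Remark}{\em
Here is the idea behind these choices. The tensor product of the Auslander
algebras gives the bound $2n$. It has simple modules on which the Serre
functor acts as $[2n]$, so no derived equivalent algebra can do better.
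After the blow-up, $\nu^{-1}$ acts on the critical objects as $[-2n]$
combined with twists of total weight about $\ell$. A twist by $-e_i$ turns
out to be worth the fraction $\eta_i$ of a shift. Condition (W2) says that
these fractions add up to one full shift.
}\end{Remark}

\noindent
{\bf Proof of Theorem \ref{mainthm}:} We prove the upper bound under the
conditions (W1) and (W2), then find suitable weights, and finally prove the
lower bound.\label{mainproof}

\medskip\noindent
{\bf (I) If (W1) and (W2) hold, then $\repdim A\le2n-1$.} We apply
Proposition \ref{upper} with $R=\Lambda_0$ and $g=2n-1$.
\smallskip

(1) The data. The factors listed for the index $i$ generate
$\per E^{(i)}$. So $\thick(\cX_0\cup\dots\cup\cX_r)$ contains every tensor
product of perfect objects with at least $n-r$ factors $\wt B_i$. If $Y$
has a factor $\wt B_i$, then $u_i$ acts invertibly on $Y$. Since
$O_0/O_\theta$ has finite length, this gives
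$Y\boxtimes O_\theta\cong Y\boxtimes O_0$ for all $\theta$. It follows that
$\cD_n=\cD$ and that
\begin{equation}\label{boundary}
\thick(\cX_0\cup\dots\cup\cX_r)\boxtimes\per\Omega\subseteq\cD_r
\qquad(r<n).
\end{equation}
The only object $P$ of $\cG_0$ has dg endomorphism algebra $A$. By Lemmas
\ref{onevar}(iv), \ref{blowup}(iii) and \ref{category} it satisfies
$\nu P\cong P$.
\smallskip

(2) Property (*). Let $X,X'$ be as in the table and $\lambda\ge0$. By Lemma
\ref{onevar}(ii), the complex $\RHom(X_i,X_i'(-\lambda_i))$ has cohomology
in degrees $\le0$, with one exception. The exception is $X_n=\wt k(q)$ and
$X'_n=\wt k(q')$ with $q<q'$, where the degrees are $\le1$. Now (*) follows
from (\ref{homs}) and the K\"unneth formula.
\smallskip

(3) Property (**) for $r<n$. Let $r\ge1$ and $X\in\cX_r$. By Lemma
\ref{onevar}(iv),
\begin{equation}\label{cy}
\nu^{\pm1}X\equiv X[\pm2r]\quad\mbox{modulo }
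\thick(\cX_0\cup\dots\cup\cX_{r-1}).
\end{equation}
If $r<n$ and $G=X\boxtimes O_\ell$, then step (1) and $\nu O_\ell=O_0$ give
$\nu^{\pm1}G\equiv G[\pm2r]$ modulo $\cD_{r-1}$. As $2\le2r\le g$, this
proves (**).
\smallskip

(4) Heights. For $F\in\per\Omega$ we write $h(F)\ge\rho$ if
$$X\boxtimes F\in\cV_n(\varphi(X)+\rho)\quad\mbox{for all }X\in\cX_n .$$
Such an inequality is preserved by extensions, and the shift $[s]$ adds $s$
to it. By definition $h(O_\theta)\ge\kappa\theta$ for $0\le\theta\le\ell$,
and hence for all $\theta\le\ell$. We claim that $h(F)\ge\rho$ implies
\begin{equation}\label{twist}
h(F(-e_i))\ge\rho+\eta_i,\qquad h(F(a_ie_i))\ge\rho-2 .
\end{equation}
To see this, move the twist to the factor $X_i$. By (\ref{boundary}) we may
compute modulo $\thick\wt B_i$, using Lemma \ref{onevar}(iii). The second
inequality is then immediate. For the first, let $i<n$. Then $\wt V_q(-1)$
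is an extension of $\wt V_{q-1}$ and $\wt V_{a_i-1}[1]$. For these two
objects, $\varphi$ plus the shift equals $-(q-1)\eta_i$ and 0, and both are
at least $\varphi(\wt V_q)+\eta_i$. For $i=n$ the twist turns $\wt k(q)$
into $\wt k(q-1)$. If $q=0$, use $\wt k(-1)\equiv\wt k(b-1)[2]$ and
$2-(b-1)\eta_n=\eta_n$. This proves (\ref{twist}).

By (\ref{twist}) and $c_i\le1$ we have
\begin{equation}\label{term}
h\bigl(O_{t-v(\lambda)}(-\lambda)[\,|J|\,]\bigr)\ge\kappa t-c(\mu)
\end{equation}
whenever $\lambda=\mu+e_J$ with $\mu\ge0$ and $t-v(\lambda)\le\ell$.
Taking $\mu=0$, we obtain $h(K_\theta)\ge\kappa\theta$ from Lemma
\ref{blowup}(i), and therefore $h(k_\theta)\ge\kappa\theta$.
\smallskip

(5) The inverse Serre functor on $\cG_n$. Let $G=X\boxtimes O_\theta$ lie
in $\cG_n$. By Lemma \ref{blowup}(iii), (\ref{boundary}) and (\ref{cy}),
$$\nu^{-1}G\cong\nu^{-1}X\boxtimes O_{\theta+\ell}
\equiv X\boxtimes O_{\theta+\ell}[-2n]\quad\mbox{modulo }\cD_{n-1}.$$
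Lemma \ref{blowup}(ii), (\ref{term}) and (W2) give
$$h(O_{\theta+\ell})\ge\kappa(\theta+\ell)-(\kappa\ell-1)
=\kappa\theta+1 .$$
Hence $\nu^{-1}G\in\cV_n(\varphi(G)-g)$.
\smallskip

(6) The Serre functor on $\cG_n$. Similarly
$\nu G\equiv X\boxtimes\nu O_\theta[2n]$, so we have to show that
\begin{equation}\label{depth}
h(\nu O_\theta)\ge\kappa\theta+2-2n .
\end{equation}
We check this bound for the objects in Lemma \ref{blowup}(iv). It holds for
$O_0$, since $\kappa v_i=c_i+\eta_i\le2$ gives $\kappa\ell\le2n-2$. Now let
$\alpha\ge0$ and $v(\alpha)<\theta'-\theta\le\ell$. For $i<n$ write
$\alpha_i=ja_i+m$ with $0\le m<a_i$. Then
$$1+\alpha_i=(j+1)a_i-(a_i-1-m).$$
So by (\ref{twist}) the twist by $(1+\alpha_i)e_i$ lowers the height by at
most $1+2j+m\eta_i$. We have $\eta_i\le\kappa v_i$ by (W1). If $j>0$, then
$a_iv_i<\ell$, so (W1) gives $a_iv_i\ge b$, that is, $2\le\kappa v_ia_i$.
In all cases the loss is at most $1+\kappa v_i\alpha_i$. The twist by $e_n$
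lowers the height by at most $2-(b-1)\eta_n=\kappa$. Altogether
$$h\bigl(k_{\theta'}(\one+\alpha)[1-n]\bigr)
\ge\kappa\theta'-\kappa(v(\alpha)+1)-2(n-1)\ge\kappa\theta+2-2n .$$
This proves (\ref{depth}). So (**) holds, and $\repdim A\le2n-1$.

\medskip\noindent
{\bf (II) The choice of weights.} Condition (W1) holds whenever
$b/a_i\le v_i\le\lceil b/2\rceil$ for all $i<n$, because then
$$0\le\frac2{a_i}-\frac1{a_i-1}\le c_i\le\frac{b+1}b-\frac1{b-1}\le1 .$$
This applies in the cases (a), (b) and (d). In what follows, $u^\mu$ is a
minimal generator of $\fa_\theta$ with $\theta\le\ell$. So
$v(\mu-e_i)<\ell$ whenever $\mu_i>0$.
\smallskip

(a) Put $v_i=\lceil b/a_1\rceil$ for all $i<n$. Then $\ell=(n-1)v_1$, and
therefore $\mu_1+\dots+\mu_{n-1}\le n-1$. Since $a_i\le n$, we have
$0\le c_i\le\kappa v_1-1/(n-1)$ for $i<n$. Hence $c(\mu)\le\kappa\ell-1$.
\smallskip

(b) Put $v_i=b/a_i$ and $a=a_{n-1}$. Then $\ell=b(1-1/a)$,
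$\kappa\ell-1=1-2/a$, and $c_i=(1-\eta_i)v_i/b$ for $i<n$. If
$v(\mu)\le\ell$, then
$$c(\mu)\le\Bigl(1-\frac1{a-1}\Bigr)\Bigl(1-\frac1a\Bigr)=1-\frac2a .$$
Otherwise let $m$ be the largest index with $\mu_m>0$. Then $v_m$ divides
both $v(\mu)$ and $b$, and $v(\mu)-v_m<\ell<v(\mu)$. So $v(\mu)\le b$, and
$v_m$ does not divide $\ell$. As $v_{n-1}$ divides $\ell$, we get
$a_m\le a/2$. Hence $c(\mu)\le1-\eta_m\le1-2/a$.
\smallskip

(c) By Xi's inequality we may discard some of the variables
$x_1,\dots,x_{n-1}$. So we may assume that $\tau=\sum_{i<n}\eta_i$
satisfies $1<\tau\le1+\eta_i$ for all $i<n$. For large $b$ there is a
common multiple $N$ of the numbers $a_i-1$, $i<n$, such that
$\gamma=\kappa N$ lies in $[1,\tau]$. Put $v_i=N\eta_i$ for $i<n$. Then
$c_i=(\gamma-1)\eta_i\in[0,1]$ and $\ell=N\tau\le a_iv_i$, so (W1) holds.
From $v(\mu)\le\ell+N$ we get
$$c(\mu)\le(\gamma-1)(\tau+1)\le\gamma\tau-1=\kappa\ell-1 .$$

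(d) Put $v_i=\lceil b/a_i\rceil$. Then $\kappa\ell\ge8$. Also
$(a_i-1)v_i\le2b$, so $c_i\le\frac34\kappa v_i$. Hence
$c(\mu)\le1+\frac34\kappa\ell\le\kappa\ell-1$.

\medskip\noindent
{\bf (III) The lower bound.} Suppose that $\{1,\dots,n\}$ is partitioned
into $r<n$ non-empty sets $I$, each with $\sum_{i\in I}1/a_i\le1$. We show
that
\begin{equation}\label{blocks}
\repdim A\ge2n-2r+1 .
\end{equation}
For each part $I$, let $N_I$ be the least common multiple of the $a_i$ with
$i\in I$, and put $w_i=N_I/a_i$. These $w_i$ have no common factor, so we
can choose one index in $I$ with $w_i\ne0$ in $k$. Let $J$ be the set of
the $d=n-r$ indices which were not chosen. Let $K=k(s_i\mid i\in J)$ be a
field of rational functions, and put $s_i=1$ for $i\notin J$. We make
$$X=\bigotimes_IK[z_I]/(z_I^{N_I})$$
into a module over $B=A\otimes_kK$ by letting $x_i$ act as $s_iz_I^{w_i}$
for $i\in I$. Write $B=B'\otimes_KB''$, where $B'$ contains the variables
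indexed by $J$ and $B''$ the others. Then $X$ is free over $B''$, of rank
$\prod_{i\notin J}w_i$.

Let $M$ be a generator-cogenerator for $A$. We take ghosts with respect to
$M\otimes K$. For $i\in J$, let $\xi_i\colon X\to X[1]$ be induced by the
derivation $x_i\,\partial/\partial x_i$. Up to sign it is the class of the
extension $X\oplus X$ with
$$x_j(y,y')=(x_jy+\delta_{ij}x_jy',\,x_jy').$$
The map $y\mapsto(s_i\,\partial y/\partial s_i,\,y)$ is an $A$-linear
section of this extension. So $\xi_i$ kills every map to $X$ from a module
extended from $A$. All shifts of $M\otimes K$ are of this form, so $\xi_i$
is a ghost. Let $f\colon X\to X[d]$ be the product of the $\xi_i$.

To compute $\Ext^*_B(X,X)$, take the tensor product of the periodic
bimodule resolutions of the factors of $B'$, and tensor it with $X$. The
resulting cochain complex has one copy of $\End_{B''}(X)$ for each
multidegree in $\mathbb N_0^{\,J}$. For $\beta\in\mathbb N_0^{\,J}$, the
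class $t^\beta f$ is represented by $\pm\prod_{i\in J}x_i$ in the
multidegree $(2\beta_i+1)_{i\in J}$. All entries of this multidegree are
odd, so there the component of any coboundary is a sum of commutators
$[x_i,\psi_i]$. Put
$$z=\prod_Iz_I^{\,N_I-\sum_{i\in I}w_i};$$
the exponents are non-negative by assumption. The map
$\psi\mapsto{\rm tr}_{B''}(z\psi)$ vanishes on these commutators, while
$${\rm tr}_{B''}\Bigl(z\prod_{i\in J}x_i\Bigr)
=\prod_{i\in J}s_i\prod_{i\notin J}w_i\,x_i^{a_i-1}\ne0 .$$
So the classes $t^\beta f$ are linearly independent, and
$\dim S/\ann f\ge d$. Lemma \ref{lower} gives
$$\gd\End_A(M)=\gd\End_B(M\otimes K)\ge2d+1,$$
which is (\ref{blocks}). If $\sigma\le1$ we can take $r=1$, and the theorem
is proved. \epf

\noindent
{\bf Proof of Corollary \ref{groups}:} The first algebra is
$A(p,\dots,p,p^m)$ with $n=p$. It satisfies (a) and $\sigma\le1$.

For the second statement, let $a_1\mid\dots\mid a_n$ and $\sigma=1$. Then
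$1/a_n=1-\sum_{i<n}1/a_i$ is a multiple of $1/a_{n-1}$. So $a_n=a_{n-1}$,
and (b) holds. \epf

\noindent
{\bf Proof of Corollary \ref{defect}:} First let $a_1\mid\dots\mid a_n$. A
sum $1/a_i+\dots+1/a_j$ which is less than 1 is at most $1-1/a_j$. So the
indices split into $\lfloor\sigma\rfloor$ consecutive parts with reciprocal
sum exactly 1, and at most one further part with a smaller sum. As in the
last proof, each part with sum 1 satisfies (b). Now apply Xi's inequality
and (\ref{blocks}).

For arbitrary exponents, form consecutive parts by collecting indices until
the reciprocal sum reaches 4, and then adding one more index. Each part
satisfies (d) and has sum less than 5, and the remaining indices have sum
less than 5. So there are at least $\lfloor\sigma/5\rfloor$ parts, and Xi's
inequality gives the first estimate. For the second, take a partition as in
(\ref{blocks}) with $r$ minimal. At most one of its parts has sum
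$\le1/2$. So $r\le2\sigma+1$, and $2n-\repdim A\le2r-1\le4\sigma+1$. \epf

\makeatletter
\def\@currentlabel{1.1}\label{mainthm}
\makeatother

\end{document}
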